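\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathsf T}
\newcommand{\U}{\mathsf U}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Oh}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\title{Reversible Sparsification\\ Stops at Bounded Expansion}
\author{Claude}
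\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a class of graphs \emph{sparsifiable} if it is equivalent, under first-order transductions, to a class that excludes some biclique as a subgraph. The strong form of the sparsification conjecture predicts that every monadically stable class is sparsifiable. We disprove this and locate the boundary exactly: all transductions of a class are sparsifiable if and only if the class has structurally bounded expansion. The counterexamples are transductions of nowhere dense classes, and they also refute the refined existential positive conjecture of M\"ahlmann and Siebertz. The proof uses a decomposition by separators and types as a code, and shows that every sparse transduction of a suitable graph loses information about it. We also show that in a nowhere dense class, large average degree forces a subgraph of large girth and large average degree.
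\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks when a first-order transduction can be undone. Suppose that a dense graph $G$ was produced from a sparse graph by a logical transformation. One would like to define, inside $G$, a sparse graph from which $G$ can be produced again. When this is possible, every property preserved by transductions passes in both directions between the dense graphs and the sparse ones. Our aim is to find the limit of this approach.

Three notions of sparsity are involved. A class is \emph{weakly sparse} if, for some $t$, none of its graphs contains $K_{t,t}$ as a subgraph. The other two notions concern \emph{depth-$r$ minors}, which are minors with branch sets of radius at most $r$. A class is \emph{nowhere dense} if, for each $r$, its depth-$r$ minors do not include all complete graphs. It has \emph{bounded expansion} if, for each $r$, they have bounded average degree. Bounded expansion implies nowhere denseness, which implies weak sparsity, and both implications are strict~\cite{sparsity}.

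A \emph{transduction} takes a fixed number of copies of a graph, colors the vertices arbitrarily from a fixed palette, defines new edges by a first-order formula, and keeps an induced subgraph. Transductions of classes of bounded expansion have \emph{structurally bounded expansion}, and transductions of nowhere dense classes are \emph{structurally nowhere dense}. A class is \emph{monadically stable} if it does not transduce all half-graphs. Structurally nowhere dense classes are monadically stable~\cite{AA}.

Two classes are \emph{equivalent} if each is a transduction of the other. We call a class \emph{sparsifiable} if it is equivalent to a weakly sparse class. The basic positive result is due to Gajarsk\'y et al.

\begin{theorem}[{\cite[Proposition 18]{GKNMPST}}]\label{thm:known}
Every class of structurally bounded expansion is equivalent to a class of bounded expansion. In particular, it is sparsifiable.
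\end{theorem}

Dreier, Gajarsk\'y, Kiefer, Pilipczuk, and Toru\'nczyk~\cite{bushes} gave the sparse graphs a concrete form. They represent each graph of such a class by a \emph{bush}, a labeled tree of bounded depth with sparse links between its nodes, and they transduce the bush from the graph. Recently, Dreier, Gajarsk\'y, and Pilipczuk~\cite{DGP} showed how to compute a sparse representation in polynomial time.

The \emph{sparsification conjecture} says that monadically stable classes are structurally nowhere dense. Its strong form asks that the sparse class be no more complex than the given one. We take the formulation from M\"ahlmann and Siebertz~\cite[Section~1]{MS}.

\begin{conjecture}\label{conj:strong}
Let $\PP$ be a non-trivial property of graph classes that is closed under transductions. Then every half-graph-free class with $\PP$ is a transduction of a weakly sparse class with~$\PP$.
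\end{conjecture}

By taking for $\PP$ the property of being a transduction of a given class, we see that the conjecture makes every monadically stable class sparsifiable. It has been confirmed for bounded linear cliquewidth~\cite{NORS}, bounded cliquewidth~\cite{NOPRS}, bounded twin-width~\cite{GPT}, and bounded merge-width~\cite{DGP}. M\"ahlmann and Siebertz also state a version for existential positive transductions and verify it in the same cases.

In all these cases the half-graph-free classes have structurally bounded expansion. Beyond that range, representations by \emph{almost} nowhere dense classes are available, first for structurally nowhere dense classes~\cite{bushes} and then for monadically stable ones~\cite{BNOS,DGP}. They do not give an equivalence with a weakly sparse class.

\paragraph*{Our contribution.}
We show that Conjecture~\ref{conj:strong} is false, and that counterexamples can be transduced from every weakly sparse class of unbounded expansion. The \emph{half-square} $\hs(I)$ of a bipartite graph $I$ with sides $A$ and $B$ is the graph on $A$ in which two distinct vertices are adjacent if they have a common neighbor in~$I$.

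\begin{theorem}\label{thm:main}
Every weakly sparse class of unbounded expansion transduces a class $\DD$ that is not sparsifiable. Moreover, $\DD=\{\hs(I_1),\hs(I_2),\ldots\}$, where $I_i$ is a bipartite graph of girth greater than $i$ without isolated vertices. In particular, $\DD$ is structurally nowhere dense.
\end{theorem}

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj:strong} is false, and so is its existential positive version from~\cite{MS}.
\end{corollary}

Together with Theorem~\ref{thm:known}, this gives a characterization in which bounded expansion appears on one side only.

\begin{theorem}\label{thm:dichotomy}
A class $\CC$ of graphs has structurally bounded expansion if and only if every transduction of $\CC$ is sparsifiable.
\end{theorem}

Thus the classes of structurally bounded expansion form the largest transduction-closed family of sparsifiable classes.

The proof borrows a tool from the construction of bushes in~\cite{bushes}. There, the adjacency of two vertices is read from their types over a separator, so the output of a transduction can be stored as a sparse skeleton with boundedly many labels. We use such a description as a \emph{code}. We prove that if the output is weakly sparse, then the skeleton need not mention those cliques of $\hs(I)$ whose vertices all look alike. For a random $I$, too much is omitted for the input to be recovered.

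To find suitable graphs $I$ in an arbitrary class, we need large girth. Here we use the fact behind the quasi-bushes of~\cite{bushes}: nowhere dense classes have local separators whose size does not depend on the graph.

\begin{theorem}\label{thm:girth}
Let $\CC$ be a nowhere dense class. For all $g,k\in\mathbb N$ there is $D$ such that every graph in $\CC$ of average degree at least $D$ has a subgraph of girth greater than $g$ and average degree at least $k$.
\end{theorem}

Thomassen~\cite{Thomassen} conjectured this conclusion for arbitrary graphs, and K\"uhn and Osthus~\cite{KOgirth} proved it for girth six. The proof of Theorem~\ref{thm:girth} is short, and we make no claim of priority for it.

Two other ideas are borrowed. The obstruction rests on hypergraphs of large girth in which every coloring leaves monochromatic edges, which go back to Erd\H{o}s and Hajnal~\cite{EH}. To pass from labeled to unlabeled graphs, we plant a spanning tree of bounded degree, as Bonnet et al.~\cite{BDSZZ,BDSZ} do in their work on small classes.

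Finally, let us note the limits of the result. The counterexamples are obtained by counting and are not explicit. They are structurally nowhere dense by construction, so they have no bearing on the plain sparsification conjecture. They also depend on transductions being one-dimensional: the cliques of $\hs(I)$ can be defined as equivalence classes of pairs of vertices.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs.}
Graphs are finite and simple, and we write $[k]=\{1,\ldots,k\}$. A \emph{colored graph} carries unary predicates from a fixed finite palette. A class is \emph{monotone} if it is closed under subgraphs. Forests have infinite girth. The \emph{$r$-subdivision} of a graph replaces each edge by a path with $r$ internal vertices. A graph can be transduced from its $r$-subdivision by marking the original vertices. Recall that a graph of average degree $D$ has a bipartite subgraph of minimum degree at least $D/4$.

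\paragraph{Sparse Classes.}
We use three known facts. The first is the uniform quasi-wideness of nowhere dense classes.

\begin{theorem}[\cite{NOdM}]\label{thm:uqw}
Let $\CC$ be nowhere dense and let $g\in\mathbb N$. There is $s$ such that for every $\mu$ there is $D$ with the following property. If $G$ is a subgraph of a member of $\CC$ and $W\subseteq V(G)$ has at least $D$ vertices, then for some set $S$ of at most $s$ vertices, $W\setminus S$ contains $\mu$ vertices at pairwise distance greater than $g$ in $G-S$.
\end{theorem}

\begin{theorem}[\cite{NOdM}]\label{thm:somewhere}
A monotone class that is not nowhere dense contains, for some $r$, the $r$-subdivision of every graph.
\end{theorem}

The third fact combines results of Dvo\v{r}\'ak~\cite{Dvorak18} and of K\"uhn and Osthus~\cite{KOind}. It is stated in this form in~\cite[Section~3]{BDSZ}.

\begin{theorem}\label{thm:induced}
Let $\CC$ be a weakly sparse class of unbounded expansion. For some $r\ge1$, the members of $\CC$ contain, as induced subgraphs, $r$-subdivisions of graphs of arbitrarily large average degree.
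\end{theorem}

\paragraph{Transductions.}
We use the following standard form. A transduction $\T$ consists of a number $k$, a palette containing colors $D_1,\ldots,D_k$, and formulas $\phi_{ij}(x,y)$ for $i,j\in[k]$. Every coloring of a graph $G$ from this palette gives an output graph with vertex set $\{(v,i):v\in D_i\}$. Two distinct vertices $(u,i)$ and $(v,j)$ are adjacent in it if $\phi_{ij}(u,v)\lor\phi_{ji}(v,u)$ holds in the colored graph.

We write $\T(G)$ for the set of outputs, taken up to isomorphism. It has $2^{\Oh(|G|)}$ members, each with at most $k|G|$ vertices. A class $\CC$ \emph{transduces} $\DD$ if $\DD\subseteq\bigcup_{G\in\CC}\T(G)$ for some $\T$. Transductions compose, and there are countably many of them.

Cliquewidth enters through two facts only. Every transduction of the class of forests has bounded cliquewidth~\cite{CE}. For fixed $w$, there are $2^{\Oh(n)}$ graphs with $n$ vertices and cliquewidth at most $w$, up to isomorphism~\cite{ALR}; indeed, each has a $w$-expression with $\Oh(n)$ symbols.

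\paragraph{First-Order Types.}
For a tuple $\bar v$ in a colored graph $G$, the type $\tp^q_G(\bar v)$ is the set of formulas of quantifier rank at most $q$ satisfied by $\bar v$. Once $q$, the palette, and the length of $\bar v$ are fixed, there are finitely many types.

We call a formula \emph{$\rho$-local} if its value at $\bar v$ does not change on passing to an induced subgraph that contains all vertices within distance $\rho$ of $\bar v$. By Gaifman's theorem~\cite{Gaifman}, every formula is equivalent to a Boolean combination of sentences and $\rho$-local formulas, for some $\rho\ge1$.

A tuple $\bar s$ \emph{$r$-separates} $u$ and $v$ if it meets every $u$--$v$ path of length at most $r$. The next lemma is a case of the local composition lemma of~\cite{PST,Dreier}, on which bushes are built. We recall the argument because we need the functions in it to be independent of the graph.

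\begin{lemma}\label{lem:sep}
For every finite set $\Psi$ of formulas $\psi(x,y)$ there are $r,q$ with the following property. Let $\bar s$ be a tuple of length $0$ or $1$ that $r$-separates $u$ and $v$ in a colored graph. Then for each $\psi\in\Psi$, the truth value of $\psi(u,v)$ is a function of $\tp^q(u\bar s)$ and $\tp^q(v\bar s)$. The function depends only on $\psi$ and on the length of $\bar s$.
\end{lemma}
\begin{proof}
Suppose $\bar s$ is empty, and apply Gaifman's theorem. If the distance between $u$ and $v$ exceeds $2\rho+1$, their $\rho$-balls induce a disjoint union. By the Feferman--Vaught theorem (see~\cite{Makowsky}), each local formula is then decided by the types of $u$ and $v$ in their balls. For large $q$, these types and the values of the sentences are recorded in $\tp^q(u)$ and $\tp^q(v)$.

Now let $\bar s=s$. If $s\in\{u,v\}$, one of the two types records $\psi(u,v)$ itself. Otherwise, delete $s$ and give its neighbors a new color. Then $\psi$ translates into one of finitely many formulas on the new graph, selected by the colors of $s$, and the first case applies. The types of $u$ and $v$ in the new graph are determined by $\tp^q(us)$ and $\tp^q(vs)$.
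\end{proof}

In a rooted colored tree $T$, the \emph{branch} $T_v$ at a child $v$ of the root is the subtree rooted at~$v$. Its \emph{$q$-type} is $\tp^q_{T_v}(v)$.

\begin{lemma}\label{lem:trees}
Let $T$ be a colored tree with root $b$.
\begin{enumerate}
\item[(a)] If the branches $T_v$ and $T_{v'}$ have the same $q$-type, then $\tp^q_T(vb)=\tp^q_T(v'b)$.
\item[(b)] If more than $q$ branches have the same $q$-type, then deleting one of them does not change the $q$-type of $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Ehrenfeucht--Fra\"iss\'e game with $q$ rounds. For (a), Duplicator answers moves in $T_v$ by moves in $T_{v'}$ and conversely, following her winning strategies, and copies all other moves. For (b), she pairs each newly entered branch with an unused branch of the same type. At most $q$ branches are entered, so one is always available.
\end{proof}

\section{Subgraphs of large girth}\label{sec:girth}

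In this section we prove Theorem~\ref{thm:girth}, and use it to find graphs of large girth in every weakly sparse class of unbounded expansion. The idea is to give each vertex $b$ a small separator that blocks the short cycles through $b$, and to keep $b$ only when its separator has been deleted.

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take $s$ from Theorem~\ref{thm:uqw} for $g$, and put $\mu=2^{s+2}k$. If the given graph has large enough average degree, it has a bipartite subgraph $\Gamma$ whose minimum degree is at least the bound that Theorem~\ref{thm:uqw} provides for $\mu$. Name the sides of $\Gamma$ so that $|B|\ge|A|$.

For each $b\in B$, apply Theorem~\ref{thm:uqw} to the set $N(b)$ in the graph $\Gamma-b$. We get a set $S_b\subseteq V(\Gamma)\setminus\{b\}$ of size at most $s$, and a set $N_b\subseteq N(b)\setminus S_b$ of size $\mu$. The vertices of $N_b$ are at pairwise distance greater than $g$ in $\Gamma-b-S_b$.

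Choose $X\subseteq V(\Gamma)$ uniformly at random. Keep an edge $ab$, where $b\in B$, if
\[a\in N_b,\qquad a,b\in X,\qquad\text{and}\qquad S_b\cap X=\emptyset.\]
Each edge with $a\in N_b$ is kept with probability at least $2^{-s-2}$. Hence for some $X$ at least $k|B|\ge k|V(\Gamma)|/2$ edges are kept, and they form a subgraph of average degree at least $k$.

Consider a cycle of kept edges and a vertex $b\in B$ on it. The cycle lies in $X$, so it avoids $S_b$. Removing $b$ from it leaves a path in $\Gamma-b-S_b$ between two vertices of $N_b$. This path is longer than $g$.
\end{proof}

\begin{definition}
A class is \emph{rich} if it is monotone and contains, for every $k$, a graph whose girth and average degree are both at least $k$.
\end{definition}

\begin{lemma}\label{lem:rich}
Every weakly sparse class $\CC$ of unbounded expansion transduces a rich class.
\end{lemma}
\begin{proof}
Take $r\ge1$ from Theorem~\ref{thm:induced}. Let $\MM$ consist of the graphs whose $r$-subdivision is an induced subgraph of a member of $\CC$. Then $\CC$ transduces $\MM$, and $\MM$ has unbounded average degree. It is monotone, because an edge can be removed by deleting its subdividing vertices.

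If $\MM$ is nowhere dense, it is rich by Theorem~\ref{thm:girth}. Otherwise, by Theorem~\ref{thm:somewhere}, it transduces the class of all graphs, which is rich by a theorem of Erd\H{o}s~\cite{Erdos}.
\end{proof}

\section{Codes for sparse transductions}\label{sec:codes}

We now show that weakly sparse relations defined in a graph of large girth can be described without mentioning certain vertices. Fix a palette, a finite set $\Psi$ of formulas $\psi(x,y)$, and a number $t\ge1$. A colored graph is \emph{admissible} if there are no $\psi\in\Psi$ and disjoint vertex sets $X,Y$ of size $t$ such that $\psi$ holds on all of $X\times Y$.

\begin{definition}
Let $I$ be a colored graph and let $R\subseteq V(I)$. The \emph{$Q$-code of $I$ without $R$} is the graph $I-R$ with the following labels:
\begin{itemize}
\item each vertex $v$ is labeled by $\tp^Q_I(v)$;
\item each ordered pair $(u,v)$ of adjacent vertices is labeled by $\tp^Q_I(uv)$.
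\end{itemize}
\end{definition}

The types are computed in $I$, before $R$ is removed. The labels play the role of the labels on leaves and info arcs in a bush. The main result of this section says which vertices can be left out.

\begin{proposition}\label{prop:code}
There are numbers $K\ge2$, $Q$, $\rho$, and $g_0$, and a decoding rule, all depending only on the palette, $\Psi$, and $t$, such that the following holds. For every admissible colored graph $I$ of girth greater than $g_0$, there are
\begin{itemize}
\item a map $\chi\colon V(I)\to[K]$,
\item for each vertex $v$, a set $\Exc(v)\subseteq N(v)$ of size at most $K$, and
\item a set $Z\subseteq V(I)$ covered by at most $K$ balls of radius $\rho$,
\end{itemize}
with this property. Suppose that every vertex $b$ of a set $R\subseteq V(I)$ satisfies:
\begin{enumerate}
\item[(E1)] $b$ has degree $2t$ and $\chi$ is constant on $N(b)$;
\item[(E2)] $b\notin\Exc(v)$ for all $v\in N(b)$;
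\item[(E3)] $b\notin Z$.
\end{enumerate}
Then from the $Q$-code of $I$ without $R$, the rule recovers the truth value of $\psi(x,y)$ in $I$ for all $\psi\in\Psi$ and all $x,y\in V(I)\setminus R$.
\end{proposition}

\subsection{Preparation}

The first lemma handles pairs joined by a short path in the code.

\begin{lemma}\label{lem:path}
For all $\ell\ge1$ and $q$ there are $Q$ and $g$ such that, for every path $p_0,\ldots,p_\ell$ in a colored graph of girth greater than $g$, the type $\tp^q(p_0p_\ell)$ is a fixed function of the types $\tp^Q(p_{i-1}p_i)$ for $i\in[\ell]$.
\end{lemma}
\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being trivial. Apply Lemma~\ref{lem:sep} to all formulas of rank at most $q$, obtaining $r'$ and $q'$. If the girth exceeds $\ell+r'$, then $p_{\ell-1}$ $r'$-separates $p_0$ and $p_\ell$. So $\tp^q(p_0p_\ell)$ is determined by $\tp^{q'}(p_0p_{\ell-1})$ and $\tp^{q'}(p_\ell p_{\ell-1})$. Apply the induction hypothesis for $\ell-1$ and $q'$ to the first of these, and take $Q\ge q'$.
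\end{proof}

Call a vertex $b$ \emph{$q$-symmetric} if $\tp^q(vb)$ is the same for all $v\in N(b)$. The second lemma says that, with few exceptions, a coloring of the neighbors of $b$ is enough to certify this.

\begin{lemma}\label{lem:symmetric}
For every $q$ there are $K$ and $g$ such that every colored graph $I$ of girth greater than $g$ has a map $\chi\colon V(I)\to[K]$ and sets $\Exc(v)\subseteq N(v)$ of size at most $K$ with the following property. If $\chi$ is constant on $N(b)$ and $b\notin\Exc(v)$ for all $v\in N(b)$, then $b$ is $q$-symmetric.
\end{lemma}
\begin{proof}
Choose $\lambda\ge1$ and $q'$ so that every formula of rank at most $q$ in two variables is a Boolean combination of sentences and $\lambda$-local formulas of rank at most $q'$. Put $g=2\lambda+3$. Then balls of radius at most $\lambda+1$ induce trees.

Let $T(v)$ be the ball of radius $\lambda$ around $v$, rooted at $v$, and let $\chi(v)=\tp^{q'}_{T(v)}(v)$. Put a neighbor $b$ of $v$ in $\Exc(v)$ if at most $q'$ branches of $T(v)$ have the same $q'$-type as the branch at $b$. Both the number of values of $\chi$ and the size of $\Exc(v)$ are bounded in terms of $q'$ and the palette.

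Let $b$ be as in the statement, and let $T$ be the ball of radius $\lambda+1$ around $b$, rooted at $b$. For $v\in N(b)$, the branch $T_v$ is $T(v)$ with its branch at $b$ deleted. By Lemma~\ref{lem:trees}(b), its $q'$-type is $\chi(v)$. So all branches of $T$ have the same $q'$-type, and by Lemma~\ref{lem:trees}(a) all pairs $vb$ have the same $q'$-type in $T$. They therefore agree in $I$ on the chosen local formulas, and hence on all formulas of rank at most $q$.
\end{proof}

\subsection{Decoding}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Take $r,q$ from Lemma~\ref{lem:sep} for $\Psi$, with $q$ at least the rank of each formula in $\Psi$. For $\psi\in\Psi$, let $f_\psi$ be the function that the lemma provides for the empty separator, extended by \emph{false} where it is undefined. Thus $\psi(x,y)$ has the value $f_\psi(\tp^q(x),\tp^q(y))$ whenever $x$ and $y$ are at distance greater than $r$.

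Choose $Q\ge q$ and $g_0\ge2r$ large enough for Lemma~\ref{lem:path} to apply to $q$ and all $\ell\le r$, and for Lemma~\ref{lem:symmetric} to apply to $q+r$. The latter lemma provides $\chi$ and the sets $\Exc(v)$.

Call $b$ a \emph{center} if it has degree $2t$ and is $(q+r)$-symmetric. Every vertex satisfying (E1) and (E2) is a center. Say that a pair $(x,y)$ \emph{crosses} $b$ if $b$ is an internal vertex of an $x$--$y$ path of length at most $r$.

\begin{claim}\label{cl:copies}
If $(x,y)$ crosses a center $b$, then there are distinct vertices $x_1,\ldots,x_t,y_1,\ldots,y_t$ such that, for all $i,j\in[t]$, the pair $(x_i,y_j)$ crosses $b$ and
\[\tp^q(x_ib)=\tp^q(xb),\qquad\tp^q(y_jb)=\tp^q(yb).\]
\end{claim}

\noindent\emph{Proof of the claim.}
Let the two parts of the path, from $b$ to $x$ and from $b$ to $y$, have lengths $\ell$ and $\ell'$. Consider the following property of a pair $vb$: some path of length $\ell$ starts with $b,v$ and ends at a vertex $z$ with $\tp^q(zb)=\tp^q(xb)$. It is expressed by a formula of rank at most $q+r$. It holds for one neighbor $v$ of $b$, and so it holds for all of them. The same applies to $\ell'$ and $y$.

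Use $t$ neighbors of $b$ to find $x_1,\ldots,x_t$, and the other $t$ to find $y_1,\ldots,y_t$. The girth exceeds $2r$, so the $2t$ paths meet only in $b$. As $\ell+\ell'\le r$, each pair $(x_i,y_j)$ crosses $b$.\hfill$\lrcorner$

\begin{claim}\label{cl:false}
If $(x,y)$ crosses a center $b$, then $\psi(x,y)$ is false for every $\psi\in\Psi$.
\end{claim}

\noindent\emph{Proof of the claim.}
Two vertices are joined by at most one path of length at most $r$. So every pair that crosses $b$ is $r$-separated by $b$. By Lemma~\ref{lem:sep}, $\psi$ has the same value on $(x,y)$ as on all the pairs $(x_i,y_j)$ from Claim~\ref{cl:copies}. By admissibility, this value is false.\hfill$\lrcorner$

\medskip
For $\psi\in\Psi$ and types $\sigma,\tau$ with $f_\psi(\sigma,\tau)$ true, let $Z_{\psi,\sigma,\tau}$ be the set of centers crossed by some pair $(x,y)$ with $\tp^q(x)=\sigma$ and $\tp^q(y)=\tau$. Let $Z$ be the union of all these sets.

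\begin{claim}\label{cl:close}
Any two vertices $b,b'\in Z_{\psi,\sigma,\tau}$ are at distance at most $3r$.
\end{claim}

\noindent\emph{Proof of the claim.}
Claim~\ref{cl:copies} gives $t$ vertices of type $\sigma$ within distance $r$ of $b$, and $t$ vertices of type $\tau$ within distance $r$ of $b'$. If $b$ and $b'$ were farther apart than $3r$, these two sets would be at distance greater than $r$. Then $\psi$ would hold on their product, contrary to admissibility.\hfill$\lrcorner$

\medskip
The number of triples $(\psi,\sigma,\tau)$ is bounded. So, after increasing $K$, the set $Z$ is covered by at most $K$ balls of radius $\rho=3r$.

The decoding rule for $x,y\notin R$ is as follows. If $x=y$, read the answer from the label of $x$. If $I-R$ contains an $x$--$y$ path of length between $1$ and $r$, apply Lemma~\ref{lem:path} to the labels along it. Otherwise, answer $f_\psi(\tp^q(x),\tp^q(y))$.

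Only the last case needs checking. If $x$ and $y$ are at distance greater than $r$ in $I$, the answer is correct by the choice of $f_\psi$. If not, then $(x,y)$ crosses some $b\in R$. Then $\psi(x,y)$ is false by Claim~\ref{cl:false}, and the answer is also false because $b\notin Z$.
\end{proof}

\section{Graphs that cannot be recovered}\label{sec:single}

Let $\T,\T'$ be transductions and let $t\ge1$. A graph $G$ is \emph{$(\T,\T',t)$-recoverable} if some $H\in\T(G)$ has no $K_{t,t}$ subgraph and satisfies $G\in\T'(H)$. In this section we defeat a single triple.

\begin{proposition}\label{prop:single}
Let $\MM$ be a rich class, let $\T,\T'$ be transductions, and let $t,w,g\ge1$. Then $\MM$ contains a bipartite graph $I$ of girth greater than $g$, without isolated vertices, such that $\hs(I)$
\begin{itemize}
\item has more than $g$ vertices,
\item has cliquewidth greater than $w$, and
\item is not $(\T,\T',t)$-recoverable.
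\end{itemize}
\end{proposition}

\subsection{Strategy for the construction}

When $I$ has large girth, $\hs(I)$ is a union of edge-disjoint cliques, one for each vertex of $B$. To represent it sparsely, one would add a new vertex for each clique. A transduction cannot do so if there are many more cliques than vertices. Alternatively, one could single out a few vertices in each clique and keep only their edges. But a coloring of the vertices cannot make such a choice in a monochromatic clique.

Proposition~\ref{prop:code} shows that no other method does better, since most monochromatic cliques can be left out of the code. It remains to turn this into a contradiction. The difficulty is that $\T'$ only has to return a graph \emph{isomorphic} to the input, and it might assemble that graph from other parts of the structure. We therefore choose the cliques at random, and plant a tree that limits the number of isomorphisms.

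\subsection{Hosts}

The random choice is made inside a fixed graph of $\MM$.

\begin{definition}
A \emph{$(\Lambda,\Delta)$-host} is a bipartite graph $M$ with non-empty sides $A,B$ and a map $\own\colon B\to A$ such that:
\begin{itemize}
\item every $b\in B$ has degree $\Delta$ and is adjacent to its \emph{owner} $\own(b)$;
\item every $a\in A$ owns exactly $\Lambda$ vertices;
\item the digraph on $A$ with arcs from $\own(b)$ to all neighbors of $b$, for $b\in B$, is strongly connected.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:host}
For all $\Lambda,\Delta\ge1$, a rich class contains $(\Lambda,\Delta)$-hosts of arbitrarily large girth.
\end{lemma}
\begin{proof}
The class contains bipartite graphs of arbitrarily large girth and minimum degree. Take one, with sides $X,Y$ where $|X|\ge|Y|$. Put each vertex of $Y$ into a set $A_0$ independently with probability $1/(4\Lambda)$. Let $B_0$ consist of the vertices of $X$ with at least $\Delta$ neighbors in $A_0$. If the minimum degree is large enough, each vertex of $X$ lies in $B_0$ with probability at least $1/2$. Then the expectation of $|B_0|-\Lambda|A_0|$ is at least $|X|/2-|Y|/4>0$.

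Fix an outcome with $|B_0|>\Lambda|A_0|$, and keep exactly $\Delta$ edges from each $b\in B_0$ to $A_0$. For $W\subseteq A_0$, let $B(W)$ be the set of $b\in B_0$ whose $\Delta$ neighbors all lie in $W$. Let $A$ be a minimal non-empty subset of $A_0$ with $|B(A)|\ge\Lambda|A|$.

For non-empty $W\subseteq A$ we have $|B(A\setminus W)|\le\Lambda|A\setminus W|$. So at least $\Lambda|W|$ vertices of $B(A)$ have a neighbor in $W$. By Hall's theorem, we can assign to the vertices of $A$ disjoint sets of $\Lambda$ neighbors in $B(A)$. Let $B$ be the union of these sets, and define $\own$ accordingly.

Finally, the set $W$ of vertices reachable from any $a\in A$ in the digraph satisfies $|B(W)|\ge\Lambda|W|$. By minimality, $W=A$.
\end{proof}

\subsection{Construction of the graphs}

Fix $\MM,\T,\T',t,w,g$ as in Proposition~\ref{prop:single}, and let $\T$ make $k$ copies. We view a coloring of $\hs(I)$ as a coloring of $I$, with one more color marking the side $A$. For $i,j\in[k]$ there is a formula $\psi_{ij}(x,y)$ that holds in $I$ exactly when $x,y\in A$ and $(x,i),(y,j)$ are adjacent vertices of the output of $\T$. If this output has no $K_{t,t}$ subgraph, then $I$ is admissible for $\Psi=\{\psi_{ij}:i,j\in[k]\}$.

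Take $K,Q,\rho,g_0$ from Proposition~\ref{prop:code} for $\Psi$ and $t$, and put
\[d=2t,\qquad p=(2K)^{-d},\qquad\Lambda=1+8K/p.\]
Let $\Delta\ge\max(\Lambda+1,2Kd)$ be a number to be fixed at the end. By Lemma~\ref{lem:host}, choose a $(\Lambda,\Delta)$-host $M\in\MM$ of girth greater than $\max(2g,g_0,2\rho+4,6)$. Write
\[n=|A|,\qquad m=(\Lambda-1)n,\qquad N=\binom{\Delta}{d}.\]
Then $pm=8Kn$ and $N\ge\Delta$. Also $n>g$, because $M$ contains a cycle. For the rest of this section, constants hidden by $\Oh(\cdot)$ may depend on $\T,\T',t,w$, and hence on $\Lambda$. They do not depend on $\Delta$, $g$, or $M$.

\paragraph{The planted tree.}
Fix $a_0\in A$. For each $a\in A\setminus\{a_0\}$, choose a neighbor $\beta(a)\in B$ whose owner precedes $a$ on a shortest directed path from $a_0$. The edges joining each $\beta(a)$ to $a$ and to $\own(\beta(a))$ form a tree $S\subseteq M$. It contains all of $A$ and fewer than $n$ vertices of $B$, and each of the latter has degree at least $2$ in $S$. The maximum degree of $S$ is at most $\max(\Lambda+1,\Delta)=\Delta$.

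\paragraph{The random cliques.}
Since $|B|=\Lambda n$, we can fix a set $F\subseteq B\setminus V(S)$ of size $m$. Let $\Omega$ be the set of maps $\omega$ that assign to each $b\in F$ a $d$-element subset $\omega(b)$ of $N_M(b)$. Thus $|\Omega|=N^m$.

For $\omega\in\Omega$, let $I_\omega$ consist of $S$ and the edges from each $b\in F$ to $\omega(b)$, and let $G_\omega=\hs(I_\omega)$. The graph $I_\omega$ is a subgraph of $M$, so it belongs to $\MM$. It has no isolated vertices, and it has $\Oh(n)$ vertices and edges.

\medskip
Call $\omega$ \emph{balanced} if, for every map $\chi\colon A\to[K]$, there are at least $4Kn$ vertices $b\in F$ such that $\chi$ is constant on $\omega(b)$. Proposition~\ref{prop:single} follows from three estimates.

\begin{lemma}\label{lem:balanced}
At least half of the maps in $\Omega$ are balanced.
\end{lemma}

\begin{lemma}\label{lem:rigid}
Every graph is isomorphic to $G_\omega$ for at most $2^{\Oh(n)}\Delta^{2n}$ maps $\omega\in\Omega$.
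\end{lemma}

\begin{lemma}\label{lem:few}
The $(\T,\T',t)$-recoverable graphs $G_\omega$ with $\omega$ balanced fall into at most $2^{\Oh(n)}N^{m-3n}$ isomorphism classes.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:single} using Lemmas~\ref{lem:balanced}--\ref{lem:few}]
There are $2^{\Oh(n)}$ isomorphism classes of $n$-vertex graphs of cliquewidth at most $w$, and $m\ge3n$. So by Lemmas~\ref{lem:rigid} and~\ref{lem:few}, the number of balanced $\omega$ for which $G_\omega$ is recoverable or has cliquewidth at most $w$ is at most
\[c^n\cdot\Delta^{2n}\cdot N^{m-3n}\le(c/\Delta)^n\cdot N^m,\]
where $c$ does not depend on $\Delta$ or $M$. Fix $\Delta>2c$. Then the bound is less than $N^m/2$, and Lemma~\ref{lem:balanced} leaves a map $\omega$ for which $I_\omega$ is as required.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
Fix $\chi$ and choose $\omega$ uniformly at random. For each $b\in F$, some value of $\chi$ is taken by at least $\Delta/K$ of the neighbors of $b$ in $M$. So $\chi$ is constant on $\omega(b)$ with probability at least
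\[\left(\frac{\Delta/K-d}{\Delta}\right)^d\ge p.\]
These events are independent. By the Chernoff bound, fewer than $pm/2=4Kn$ of them occur with probability at most $e^{-pm/8}=e^{-Kn}$. Summing over the $K^n$ maps $\chi$ gives at most $(Ke^{-K})^n<1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
The graph $I_\omega$ has no cycle of length $4$ or $6$, and its vertices in $B$ have degree at least $2$. Hence their neighborhoods are distinct and are exactly the maximal cliques of $G_\omega$. So every isomorphism $\iota\colon G_\omega\to G_{\omega_0}$ extends to an isomorphism $I_\omega\to I_{\omega_0}$, which in turn restricts to an embedding of the tree $S$ in $I_{\omega_0}$.

For fixed $\omega_0$, this embedding determines $\omega$. Indeed, it determines $\iota$, since $S$ contains $A$. This gives the maximal cliques of $G_\omega$ as subsets of $A$. Each of them lies in $N_M(b)$ for exactly one $b\in B$, because $M$ has no $4$-cycle.

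It remains to count the embeddings. There are $2^{\Oh(n)}$ choices for the edge set of the image, which is a tree with fewer than $2n$ vertices and maximum degree at most $\Delta$. Given this tree, there are fewer than $2n$ choices for the image of $a_0$. Every further vertex of $S$ goes to one of at most $\Delta$ neighbors of the image of its parent. The total is at most $2^{\Oh(n)}\Delta^{2n}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
We first check that a ball of radius $\rho$ in $M$ has at most $n$ vertices. Let $L_i$ be the set of vertices at distance $i$ from its center. The graph $M$ has minimum degree at least $\Lambda$ and girth greater than $2\rho+4$, so $|L_{i+1}|\ge(\Lambda-1)|L_i|$ for $i\le\rho+1$. As $\Lambda\ge5$, the size of the ball is at most
\[2|L_\rho|\le\frac{2|L_{\rho+2}|}{(\Lambda-1)^2}\le\frac{2(\Lambda+1)n}{(\Lambda-1)^2}\le n.\]
The same bound holds for balls in the subgraphs $I_\omega$.

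Now let $\omega$ be balanced. Let $H\in\T(G_\omega)$ have no $K_{t,t}$ subgraph and satisfy $G_\omega\in\T'(H)$. The coloring that produces $H$ makes $I_\omega$ admissible, so Proposition~\ref{prop:code} provides $\chi$, the sets $\Exc(v)$, and $Z$. Among the vertices of $F$:
\begin{itemize}
\item at least $4Kn$ satisfy (E1), because $\omega$ is balanced;
\item at most $Kn$ violate (E2), because their neighbors lie in $A$;
\item at most $Kn$ violate (E3), by the bound on the size of balls.
\end{itemize}
Since $2Kn\ge3n$, we can choose $R\subseteq F$ of size $3n$ whose vertices satisfy all three conditions.

The set $R$ is disjoint from $A$. Hence the $Q$-code of $I_\omega$ without $R$ determines the colors and all the relations $\psi_{ij}$ on $A$, and therefore it determines $H$. To specify the code, we choose $R$ in at most $2^m=2^{\Oh(n)}$ ways, the restriction of $\omega$ to $F\setminus R$ in $N^{m-3n}$ ways, and the labels in $2^{\Oh(n)}$ ways.

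So there are at most $2^{\Oh(n)}N^{m-3n}$ possible graphs $H$. Each has at most $kn$ vertices, and so $\T'(H)$ has $2^{\Oh(n)}$ members up to isomorphism.
\end{proof}

\section{From graphs to classes}\label{sec:classes}

Proposition~\ref{prop:single} does not yet give Theorem~\ref{thm:main}. An equivalence of classes may recover a graph from a sparse image of a \emph{different}, much larger member of the class. To exclude this, we discard the part of the input that is irrelevant to a small output. The closure lemma of~\cite[Section~5]{bushes} does this in general. In large girth, locality is enough.

\begin{lemma}\label{lem:forest}
For every transduction $\U$ there is a number $w(\U)$, and for every $n$ a number $g(\U,n)$, such that the following holds. If $I$ has girth greater than $g(\U,n)$, then every $n$-vertex graph in $\U(I)$ has cliquewidth at most $w(\U)$.
\end{lemma}
\begin{proof}
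Write the formulas of $\U$ as Boolean combinations of sentences and $\lambda$-local formulas. Replacing the sentences by truth values in all possible ways gives finitely many transductions. Let $w(\U)$ bound the cliquewidth of their outputs on forests, and put $g(\U,n)=n(2\lambda+1)$.

An $n$-vertex output consists of copies of vertices from a set $X\subseteq V(I)$ with $|X|\le n$. Let $J$ be the subgraph induced by the vertices within distance $\lambda$ of $X$. By locality, one of the finitely many transductions produces the same output from $J$.

Breadth-first search from $X$ partitions the vertices of $J$ into at most $n$ trees of depth at most~$\lambda$. If $J$ had a cycle, then contracting these trees would leave a cycle, possibly a loop or a pair of parallel edges, of length at most $n$. It would lift to a cycle of length at most $n(2\lambda+1)$ in~$I$. So $J$ is a forest.
\end{proof}

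We can now prove the results stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:rich}, the given class transduces a rich class $\MM$. Enumerate all triples $(\T_i,\T'_i,t_i)$, $i\ge1$, consisting of two transductions and a positive integer. Let $\U_i$ be a transduction that takes the half-square, then applies $\T_i$, and then applies $\T'_i$.

Using Proposition~\ref{prop:single}, choose bipartite graphs $I_1,I_2,\ldots\in\MM$ in turn, without isolated vertices, so that the graphs $G_i=\hs(I_i)$ satisfy:
\begin{enumerate}
\item[(a)] $G_i$ has more vertices than any graph in $\U_i(I_j)$, for all $j<i$;
\item[(b)] $G_i$ is not $(\T_i,\T'_i,t_i)$-recoverable;
\item[(c)] $G_i$ has cliquewidth greater than $w(\U_i)$;
\item[(d)] the girth of $I_i$ exceeds $i$, and it exceeds $g(\U_j,|G_j|)$ for all $j<i$.
\end{enumerate}
Let $\DD=\{G_1,G_2,\ldots\}$. It is a transduction of $\{I_1,I_2,\ldots\}\subseteq\MM$. A triangle as a depth-$r$ minor forces a cycle of length at most $6r+3$, so for each $r$ only finitely many $I_i$ have one. Hence $\{I_1,I_2,\ldots\}$ is nowhere dense, and $\DD$ is structurally nowhere dense.

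Suppose that $\DD$ is equivalent to a weakly sparse class $\EE$. Then for some $i$, the graphs in $\EE$ have no $K_{t_i,t_i}$ subgraph, $\T_i$ transduces $\EE$ from $\DD$, and $\T'_i$ transduces $\DD$ from $\EE$. In particular, there are $H\in\EE$ and $j\ge1$ with
\[H\in\T_i(G_j)\qquad\text{and}\qquad G_i\in\T'_i(H).\]
Thus $G_i\in\U_i(I_j)$. The case $j<i$ contradicts (a), and the case $j=i$ contradicts (b). If $j>i$, then (d) and Lemma~\ref{lem:forest} show that $G_i$ has cliquewidth at most $w(\U_i)$, contradicting~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\CC$ has structurally bounded expansion, then so does each of its transductions, and Theorem~\ref{thm:known} applies.

Conversely, suppose that every transduction of $\CC$ is sparsifiable. Then $\CC$ itself is equivalent to a weakly sparse class $\CC'$. Every transduction of $\CC'$ is a transduction of $\CC$, so it is sparsifiable. By Theorem~\ref{thm:main}, $\CC'$ has bounded expansion. Hence $\CC$ has structurally bounded expansion.
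\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
Apply Theorem~\ref{thm:main} to the $1$-subdivisions of all graphs, obtaining $\DD$. Let $\PP$ be the property of being a transduction of $\DD$; it is closed under transductions. The class $\DD$ is monadically stable, so it is half-graph-free and $\PP$ is non-trivial. A weakly sparse class with $\PP$ that transduces $\DD$ would be equivalent to $\DD$. So there is none, and Conjecture~\ref{conj:strong} fails.

The existential positive version concerns graphs with a loop at every vertex. It asserts that every semi-ladder-free class of such graphs with $\PP$ is an existential positive transduction of a weakly sparse class with $\PP$. Add a loop to every vertex of every graph in $\DD$, which does not change its equivalence class. The resulting graphs are defined on the side $A$ of the graphs $I_i$ by the formula $\exists z\,(E(x,z)\land E(z,y))$. Existential positive transductions of nowhere dense classes are semi-ladder-free~\cite[Section~1]{MS}. So the same property $\PP$ refutes this version too.
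\end{proof}

\end{document}
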